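\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fin}{\mathcal{F}_{\mathrm{in}}}
\newcommand{\Fout}{\mathcal{F}_{\mathrm{out}}}

\title{The Adaptivity Gap of Stochastic Probing with $k$ Matroids Is $\Theta(k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic probing when the probes obey an arbitrary downward-closed constraint and the selected set must be independent in $k$ matroids. Bradac, Singla, and Zuzic showed that the worst-case adaptivity gap of this problem is $\Omega(\sqrt{k})$ and $O(k\log k)$, bounds that are quadratically far apart.

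We improve both bounds and prove that the gap is $\Theta(k)$. The upper bound extends to $k$-matchoids and monotone submodular objectives. The lower bound holds for partition matroids and i.i.d.\ Bernoulli values, and it shows that a constant approximation needs $\Omega(k)$ rounds of probing. Its main ingredient is a way to test two $(\log k)$-bit labels for equality at an amortized cost of $O(1)$ matroids per test. We build these tests from a coupling of three random variables that have infinite mean but constant entropy.
\end{abstract}

\section{Introduction}

We study how much an algorithm gains by reacting to what it observes while it searches for a valuable feasible set. We describe the setting informally here and define it in Section~\ref{sec:upper}.

\textbf{Stochastic Probing.} Each of $n$ elements has an independent random value with a known distribution, and probing the element reveals this value. An \emph{outer constraint} limits the probes. An \emph{inner constraint} limits which probed elements may be selected together. For example, we may test edges of a random graph within a budget and then select a matching among the edges that we found.

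\textbf{Adaptivity Gap.} An adaptive policy is a decision tree, possibly of exponential size. A non-adaptive policy is a single set of probes, which can be run in parallel. The adaptivity gap is the ratio between the best expected values of the two kinds of policies.

Throughout, the outer constraint is arbitrary. If the inner constraint is one matroid, the worst-case gap is exactly $2$~\cite{BSZ19}. Matchings and allocations of bundles, however, involve several matroids at once. For an intersection of $k$ matroids, Bradac, Singla, and Zuzic~\cite{BSZ19} proved an upper bound of $O(k\log k)$. They also gave an instance with gap linear in $k$, but its inner constraint is only a $k$-extendible system. For matroid intersections their lower bound is $\Omega(\sqrt{k})$.

\begin{quote}
\textbf{Main Question:} Where between $\sqrt{k}$ and $k\log k$ is the adaptivity gap of stochastic probing with $k$ inner matroids?
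\end{quote}

\subsection{Our Contributions}

We answer this question up to a constant factor.

\paragraph{Lower bound.} Our main result is that the gap is already linear for the simplest matroids and distributions.

\begin{theorem}[Informal Theorem~\ref{thm:lower}]
There are instances with $k$ inner partition matroids and i.i.d.\ Bernoulli values whose adaptivity gap is $\Omega(k)$. On these instances, every policy that probes in $r$ rounds loses a factor $\Omega(k/r)$.
\end{theorem}

The adaptive policy in this theorem selects every element of nonzero value as soon as it probes it. The policies that it beats may wait for all outcomes before selecting. We have not tried to optimize the hidden constant, which is very small.

\paragraph{Upper bound.} The $\log k$ factor in~\cite{BSZ19} comes from grouping elements by weight. They ask whether it is necessary for $k$-extendible systems. We remove it for matroid intersections and, more generally, for matchoids.

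\begin{theorem}[Informal Theorems~\ref{thm:upper} and~\ref{thm:matching}]
If the inner constraint is a $k$-matchoid, the adaptivity gap is at most $4k$ for additive objectives and at most $4k+2$ for monotone submodular objectives. For weighted matching in a hypergraph with edges of size at most $k$, it is at most $k+1$.
\end{theorem}

\subsection{Related Work}

\textbf{Stochastic Probing.} Gupta and Nagarajan~\cite{GN13} introduced the model with two constraints. When both are matroid intersections, they bounded the gap linearly in the total number of matroids; see~\cite{ASW14} for submodular objectives. These results rely on a relaxation of the outer constraint. For arbitrary outer constraints and $k$ inner matroids, the first bound was $\mathrm{poly}(k)\cdot\log n$~\cite{GNS16}. Constant gaps for submodular objectives followed in~\cite{GNS17,BSZ19}. The latter paper contains the bounds quoted above, as well as a bound of $2k$ in the unweighted case. For arbitrary downward-closed inner constraints, the gap is $\tilde\Theta(\log^2 n)$, by the upper bound of Li, Liu, and Zhang~\cite{LLZ25} and the lower bound of Rubinstein and Singla~\cite{RS26}.

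\textbf{Prophet Inequalities.} Prophet inequalities for $k$ matroids had a similar gap, between $\Omega(\sqrt k)$ and $O(k)$~\cite{KW12}. Fotakis, Platanos, and Tolias~\cite{FPT26} recently proved a lower bound of $\Omega(k/\log k)$, and one of $k^{1-o(1)}$ for i.i.d.\ Bernoulli values. Those bounds rest on selections being irrevocable. They do not apply to a non-adaptive probing policy, which selects in hindsight.

\textbf{Induced Matchings and Couplings.} Our equality tests form a hypergraph analogue of Ruzsa--Szemer\'edi graphs~\cite{RSz78}. As in the construction of Fischer et al.~\cite{FLN02}, we index matchings by codewords and separate them using inner products modulo an integer. We combine this with a coupling of Puccetti, Rigo, Wang, and Wang~\cite{PRWW19}, in which three variables with fixed marginals can be made to sum to either of two constants. Simons~\cite{Sim77} had shown earlier that the marginals of three variables need not determine the expectation of their sum. Our proofs include the facts that we need from these works.

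\section{Technical Overview}

Most of the work is in the lower bound, so we first explain the obstacle there.

\textbf{Prior Approach.} Take a $T$-ary tree of depth $T$. Each non-root node is an element, and is \emph{active} (has value $1$) with probability $1/T$. A policy may probe a \emph{caterpillar}: a root-leaf path, called the \emph{spine}, and the other children of its nodes, called the \emph{legs}. It may select nodes that lie on one path. An adaptive policy steers the spine through active nodes and earns $\Omega(T)$. A non-adaptive policy finds almost all of its active nodes on the legs, and can select only one of those. Instances of this shape are used in~\cite{BSZ19,RS26}, and we take the terminology from~\cite{RS26}. Expressing the inner constraint with about $T^2$ matroids gives the known $\Omega(\sqrt k)$ bound.

\textbf{Challenge in Using Only $O(T)$ Matroids.} View each element as a bundle of unit-capacity resources, where selected bundles must be disjoint. The number of matroids is then roughly the size of a bundle. It is not necessary to reproduce the path constraint exactly. It suffices that paths are feasible and that, within any caterpillar, a leg conflicts with everything deeper. So for each pair of depths $s<t$ we need an \emph{equality test}. An element at depth $s$ has a label $p'\in[T]$, its index among its siblings. An element at depth $t$ knows the label $p$ of its own ancestor at depth $s$. Their bundles should meet when $p\ne p'$.

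One could compare labels bit by bit, reserving two resources for each bit and each pair of depths. (Resources reserved for pairs also appear in lower bounds for online assignment~\cite{MSV24}.) This takes bundles of size $\Theta(T\log T)$, and so loses a logarithm. Comparing only $O(1)$ bits fails, because about $\log T$ active legs would then pass all of each other's tests.

\textbf{Core Observation: Tests Can Share Resources.} We give depth $s$ a single pool of $O(T)$ resources for all of its tests. An element with label $p'$ occupies a subset $F_{p'}$ of the pool, its \emph{footprint}. A deeper element that expects label $p$ takes only $O(1)$ resources of the pool, chosen to miss $F_p$ and to meet every other footprint. All the deeper elements on a path must do this simultaneously, so each label needs $\Omega(T)$ disjoint tests. In other words, we want a hypergraph with constant edge size and polynomially many induced matchings, each of linear size.

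\subsection{Building the Tests}

Let the labels be codewords $u\in\{0,1\}^D$. In the graphs of~\cite{FLN02}, vertices are points of an integer box, and an edge of label $u$ joins $x$ to $x+u$. The matchings have linear size because the box is nearly invariant under these shifts. This takes side length $\mathrm{poly}(D)$, so there are $2^{\Theta(D\log D)}$ vertices for only $2^{\Theta(D)}$ labels. With these graphs our approach would still lose a $\log\log k$ factor.

We instead use triples $(x,y,z)$ with $x+y-2z=u$. To get large matchings, we want a random such triple whose three marginals do not depend on $u$. Linearity of expectation rules this out if the means are finite. It is possible, however, if every coordinate equals $2^j$ with probability $2^{-j-1}$. A coordinate then takes two bits to describe on average, so $2^{O(D)}$ vertices suffice.

\subsection{Upper Bound}

As in~\cite{GNS16,BSZ19}, the non-adaptive policy simulates the adaptive one on a private sample and probes the same elements. To analyze it, we feed the true outcomes, in order, to a swapping algorithm from the streaming literature. At each step, the algorithm's state assigns a price to every possible outcome. Sampled and true outcomes face the same prices, so they have the same expected surplus. The main lemma says that the total price of any feasible set of sampled outcomes is at most $k$ times the weight accepted by the algorithm. No grouping by weight is needed.

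\section{An $O(k)$ Upper Bound}\label{sec:upper}

We work in the multi-value model of~\cite{BSZ19}.

\begin{defn}[Stochastic Probing]
Each element $e\in[n]$ independently draws an outcome $X_e$ from a known distribution on a finite set $N_e$. The sets $N_e$ are disjoint, and the members of $N=\bigcup_e N_e$ are called \emph{items}. The outer constraint $\Fout$ is a prefix-closed family of sequences of distinct elements; downward-closed set families are a special case. The inner constraint $\Fin\subseteq 2^N$ is downward-closed, and the objective $g:2^N\to\mathbb{R}_{\ge0}$ is monotone with $g(\emptyset)=0$. A policy that probes $P\in\Fout$ earns
\[
\val_X(P):=\max\big\{g(I): I\in\Fin,\ I\subseteq\{X_e:e\in P\}\big\}.
\]
An adaptive policy chooses each probe knowing the earlier outcomes, while a non-adaptive policy fixes $P$ in advance. The \emph{adaptivity gap} is the ratio of their optimal expected earnings.
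\end{defn}

The family $\Fin$ is a \emph{$k$-matchoid} if there are matroids $\mathcal{M}_j$ on ground sets $E_j\subseteq N$, with each item in at most $k$ ground sets, such that $I\in\Fin$ exactly when every $I\cap E_j$ is independent in $\mathcal{M}_j$. This includes intersections of $k$ matroids.

\begin{theorem}\label{thm:upper}
Let $\Fin$ be a $k$-matchoid, $k\ge1$. The adaptivity gap is at most $4k$ if $g$ is additive, and at most $4k+2$ if $g$ is monotone submodular.
\end{theorem}

\subsection{Setting up the Algorithm}

Fix an optimal deterministic adaptive policy, and let $X,Y$ be independent outcome vectors. Let $P=(e_1,\dots,e_\tau)$ be the sequence that the policy probes on $X$, and write $x_t:=X_{e_t}$ and $y_t:=Y_{e_t}$. The adaptive optimum is $\E[\val_X(P)]$. Since $P$ is independent of $Y$, the non-adaptive optimum is at least $\E[\val_Y(P)]$.

The history $(x_1,y_1,\dots,x_{t-1},y_{t-1})$ determines whether $t\le\tau$ and, if so, determines $e_t$. This element has not been probed before, so $x_t$ and $y_t$ have the same conditional distribution. Hence, for any functions $f_t:N\to\mathbb{R}_{\ge0}$ determined by this history,
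\begin{equation}\label{eq:tangent}
\E\Big[\sum_{t\le\tau}f_t(x_t)\Big]=\E\Big[\sum_{t\le\tau}f_t(y_t)\Big].
\end{equation}

\subsection{Algorithm}

We run the swapping rule of~\cite{Bad11,CK15,CGQ15} on $y_1,\dots,y_\tau$. It keeps the set $A$ of all items accepted so far, a weight $w(a)>0$ for each $a\in A$, and a feasible set $S\subseteq A$. Both sets start empty. Step $t$ is as follows.

\begin{enumerate}
\item For each $i\in N_{e_t}$, define its marginal value $v_t(i):=g(A\cup\{i\})-g(A)$.
\item For each such $i$ and each $j$ with $i\in E_j$, define a price $\theta_{t,j}(i)$.
\begin{itemize}
\item If $(S\cap E_j)\cup\{i\}$ is independent in $\mathcal{M}_j$, the price is $0$.
\item If $i$ is a loop of $\mathcal{M}_j$, the price is $\infty$.
\item Otherwise $(S\cap E_j)\cup\{i\}$ contains a unique circuit. Let $a_j(i)$ be a lightest item of this circuit other than $i$. The price is $w(a_j(i))$.
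\end{itemize}
Let $\theta_t(i):=\sum_{j:\,i\in E_j}\theta_{t,j}(i)$.
\item If $v_t(y_t)>2\theta_t(y_t)$, accept $y_t$: set $w(y_t):=v_t(y_t)$, remove from $S$ all items $a_j(y_t)$ that were defined, and add $y_t$ to both $S$ and $A$.
\end{enumerate}

The set $S$ stays feasible, since each circuit created by $y_t$ loses an item.

\subsection{Analysis}

From now on $A$ and $S$ denote the final sets. Let $W:=\sum_{a\in A}w(a)=g(A)$, and define the surpluses
\[
U_X:=\sum_{t\le\tau}\big(v_t(x_t)-2\theta_t(x_t)\big)^+,
\qquad
U_Y:=\sum_{t\le\tau}\big(v_t(y_t)-2\theta_t(y_t)\big)^+ .
\]
By~\eqref{eq:tangent}, $\E[U_X]=\E[U_Y]$. The main lemma, proved in Section~\ref{sec:price}, bounds the prices of the items $x_t$, although the algorithm does not process them.

\begin{lemma}\label{lem:price}
Every feasible $I\subseteq\{x_1,\dots,x_\tau\}$ satisfies $\sum_{t:\,x_t\in I}\theta_t(x_t)\le kW$.
\end{lemma}

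We also need a lower bound on the value that the algorithm keeps.

\begin{claim}\label{claim:kept}
$\val_Y(P)\ge (W+U_Y)/2$.
\end{claim}

\begin{proof}
Let $\Delta$ be the sum of $\theta_t(y_t)$ over accepted items, so that $U_Y=W-2\Delta$. The items removed from $S$ have total weight at most $\Delta$. By submodularity, the marginal value of $a\in S$ over the earlier items of $S$ is at least $w(a)$. Thus $g(S)\ge\sum_{a\in S}w(a)\ge W-\Delta=(W+U_Y)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $I$ attain $\val_X(P)$. By Lemma~\ref{lem:price},
\[
\sum_{t:\,x_t\in I}v_t(x_t)\le U_X+2\sum_{t:\,x_t\in I}\theta_t(x_t)\le U_X+2kW .
\]
If $g$ is additive, the left side is $g(I)$. Taking expectations and using Claim~\ref{claim:kept},
\[
\E[\val_X(P)]\le\E[U_Y+2kW]\le 4k\cdot\E[\val_Y(P)].
\]
If $g$ is monotone submodular, then $g(I)\le g(A\cup I)\le W+\sum_{t:\,x_t\in I}v_t(x_t)$, because each $v_t$ is a marginal value over a subset of $A$. Therefore
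\[
\E[\val_X(P)]\le\E[U_Y+(2k+1)W]\le(4k+2)\cdot\E[\val_Y(P)].\qedhere
\]
\end{proof}

\subsection{Proof of the Main Lemma (Lemma~\ref{lem:price})}\label{sec:price}

Fix a matroid $\mathcal{M}_j$ and a threshold $\sigma\ge0$, and let $A_\sigma:=\{a\in A\cap E_j:w(a)>\sigma\}$. Suppose that $x_t\in I\cap E_j$ has $\theta_{t,j}(x_t)>\sigma$. It is not a loop, since $I$ is feasible. So it lies in a circuit whose other items all belong to $A_\sigma$, and hence it is spanned by $A_\sigma$. The items $x_t$ of this kind form an independent set, so there are at most $|A_\sigma|$ of them. Integrating over $\sigma$ gives
\[
\sum_{t:\,x_t\in I\cap E_j}\theta_{t,j}(x_t)\le\sum_{a\in A\cap E_j}w(a).
\]
Now sum over $j$. Each $a\in A$ is counted at most $k$ times. \qed

\subsection{A Better Constant for Matchings}

For matchings, we replace swaps by the local-ratio rule of Paz and Schwartzman~\cite{PS17}.

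\begin{theorem}\label{thm:matching}
Suppose that each item is a hyperedge with at most $k$ vertices, $\Fin$ is the family of matchings, and $g$ is additive. Then the adaptivity gap is at most $k+1$.
\end{theorem}

\begin{proof}
Give every vertex a price, initially $0$. At step $t$, let $\gamma_t(i)$ be the positive part of $g(i)$ minus the current total price of the vertices of $i$. Then raise the price of every vertex of $y_t$ by $\gamma_t(y_t)$. Let $G:=\sum_t\gamma_t(y_t)$. The final prices sum to at most $kG$, and a matching uses each vertex at most once. Hence $\val_X(P)\le\sum_t\gamma_t(x_t)+kG$, and~\eqref{eq:tangent} gives $\E[\val_X(P)]\le(k+1)\E[G]$.

It remains to show $\val_Y(P)\ge G$. Scan the items $y_t$ with $\gamma_t(y_t)>0$ from last to first, keeping each one that is disjoint from those already kept. A kept item satisfies
\[
g(y_t)\ge\gamma_t(y_t)+\sum_{s<t:\ y_s\cap y_t\neq\emptyset}\gamma_s(y_s).
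\]
Every scanned item is kept or meets a kept item of larger index. So the kept matching has weight at least $G$.
\end{proof}

\section{Equality Tests of Constant Size}\label{sec:tests}

This section constructs the footprints and tests described in the overview. The hard instance uses only the following statement.

\begin{lemma}[Equality tests]\label{lem:tests}
For every integer $m\ge1$ there are a set $R$ with $|R|\le2^{38}m$, \emph{footprints} $F_1,\dots,F_m\subseteq R$, and families $\mathcal{Q}_1,\dots,\mathcal{Q}_m$ of \emph{tests} such that:
\begin{itemize}
\item each $\mathcal{Q}_p$ consists of $m$ pairwise disjoint subsets of $R$, each of size $216$; and
\item for all $p,p'\in[m]$ and $Q\in\mathcal{Q}_p$, we have $Q\cap F_{p'}=\emptyset$ if and only if $p'=p$.
\end{itemize}
\end{lemma}

We derive it from a version with tests of size three and polynomially fewer labels.

\begin{lemma}\label{lem:triples}
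For every integer $D\ge1$ there are a set $R_0$ of $3\cdot2^{12D}$ vertices, a label set $\mathcal{C}$ with $|\mathcal{C}|\ge2^{D/6}$, and for each $u\in\mathcal{C}$ a set $V_u\subseteq R_0$ and a family $M_u$ of at least $2^{12D-18}$ pairwise disjoint triples of vertices, such that a triple of $M_{u'}$ is contained in $V_u$ if and only if $u'=u$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Apply Lemma~\ref{lem:triples} with the least $D$ such that $2^{12D}\ge2^{18}m$. Then $2^{12D}<2^{30}m$, and each $M_u$ has at least $m$ triples. Since $|\mathcal{C}|^{72}\ge2^{12D}\ge m$, we can assign distinct tuples $(u_1(p),\dots,u_{72}(p))\in\mathcal{C}^{72}$ to the labels $p\in[m]$.

Let $R$ consist of $72$ disjoint copies of $R_0$, so $|R|=216\cdot2^{12D}\le2^{38}m$. In copy $i$, the footprint $F_p$ is the complement of $V_{u_i(p)}$. For $j\in[m]$, the $j$-th test in $\mathcal{Q}_p$ consists of the $j$-th triple of $M_{u_i(p)}$ from each copy $i$. These tests are disjoint from one another and from $F_p$. If $p'\neq p$, each of them meets $F_{p'}$ in any copy $i$ with $u_i(p)\ne u_i(p')$.
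\end{proof}

\subsection{Construction}

\paragraph{Labels.} Let $\mathcal{C}\subseteq\{0,1\}^D$ be a maximal set whose pairwise Hamming distances exceed $D/4$. By Hoeffding's inequality, a ball of radius $D/4$ has at most $e^{-D/8}2^D$ points. These balls around $\mathcal{C}$ cover the cube, so $|\mathcal{C}|\ge e^{D/8}\ge2^{D/6}$.

\paragraph{Splitting a bit into three shares.} Let $\mu$ be the distribution with $\mu(2^j)=2^{-j-1}$ for integers $j\ge0$.

\begin{claim}[\cite{PRWW19}]\label{claim:shares}
For each $\beta\in\{0,1\}$ there are random variables $x,y,z$, each with distribution $\mu$, such that $x+y-2z=\beta$ always.
\end{claim}

\begin{proof}
Draw $z$ from $\mu$. For $\beta=0$, let $x=y=z$. For $\beta=1$, let $(x,y)$ be $(1,2z)$ or $(2z,1)$ according to an independent fair coin. Then $\Pr[x=1]=1/2$ and $\Pr[x=2^j]=\mu(2^{j-1})/2=\mu(2^j)$ for $j\ge1$. The same holds for $y$.
\end{proof}

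Fix $u\in\mathcal{C}$ and apply the claim independently in each coordinate. This gives random vectors $x,y,z$, each with distribution $\mu^D$, such that $x+y-2z=u$. We call them the \emph{shares} of $u$.

\paragraph{Vertices.} Encode the number $2^j$ by $j$ zeros followed by a one. Encode a vector $x$ of $D$ such numbers by concatenation, and let $\ell(x)$ be the length of the result. Then
\begin{equation}\label{eq:code}
\mu^D(x)=2^{-\ell(x)}\qquad\text{and}\qquad\E_{x\sim\mu^D}[\ell(x)]=2D .
\end{equation}
Let $L:=12D$, and let $R_0$ consist of three disjoint copies of $\{0,1\}^L$. A vertex $a$ is \emph{decodable} if it has at least $D$ ones. It then begins with the encoding of exactly one vector, denoted $\dec(a)$. A \emph{$u$-triple} consists of decodable vertices $a,b,c$, from the first, second and third copy respectively, with
\[
\dec(a)+\dec(b)-2\dec(c)=u .
\]

\paragraph{A random $u$-triple.} Draw the shares of $u$. If one of their encodings is longer than $L$, output nothing. Otherwise pad each encoding to length $L$ with fresh uniform bits, and output the resulting $u$-triple.

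\begin{claim}\label{claim:spread}
This experiment outputs a triple with probability at least $1/2$. Any fixed vertex belongs to the output with probability at most $2^{-L}$.
\end{claim}

\begin{proof}
By~\eqref{eq:code} and Markov's inequality, each encoding is too long with probability at most $1/6$. For a decodable vertex $a$ to be output, the corresponding share must equal $\dec(a)$ and the padding must agree with $a$. With $\ell=\ell(\dec(a))$, this has probability at most $2^{-\ell}\cdot2^{-(L-\ell)}=2^{-L}$. Other vertices are never output.
\end{proof}

\paragraph{The sets $V_u$ and the matchings $M_u$.} Define the linear function $\lambda_u(x):=\sum_{i=1}^D(2u_i-1)x_i$. For every $u'\in\{0,1\}^D$,
\begin{equation}\label{eq:dist}
\lambda_u(u)-\lambda_u(u')=\dist(u,u').
\end{equation}
Divide the circle $\mathbb{R}/2D\mathbb{Z}$ into $32$ half-open arcs of length $D/16$. The \emph{$u$-arc} of a decodable vertex $a$ is the arc containing $\lambda_u(\dec(a))$. There are $2^{15}$ ordered triples of arcs. So by Claim~\ref{claim:spread}, we can fix arcs $J_1,J_2,J_3$ such that, with probability at least $2^{-16}$, the experiment outputs a $u$-triple whose vertices have these $u$-arcs in order.

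Let $V_u$ contain, for $i=1,2,3$, the decodable vertices of copy $i$ whose $u$-arc is $J_i$. Let $M_u$ be a maximal family of pairwise disjoint $u$-triples contained in $V_u$.

\subsection{Proof of Lemma~\ref{lem:triples}}

\textbf{The matchings are large.} By maximality, every $u$-triple inside $V_u$ contains one of the $3|M_u|$ vertices covered by $M_u$. Claim~\ref{claim:spread} and a union bound give $2^{-16}\le3|M_u|\cdot2^{-L}$. Hence $|M_u|\ge2^{L-18}$, and in particular $M_u$ is nonempty.

\textbf{The labels are separated.} Triples of $M_u$ lie in $V_u$ by definition. Suppose that $V_u$ also contains a $u'$-triple with $u'\in\mathcal{C}\setminus\{u\}$, which decodes to $(x',y',z')$. Let $(x,y,z)$ be the decoding of any triple of $M_u$. By~\eqref{eq:dist} and linearity,
\[
\dist(u,u')=\big(\lambda_u(x)-\lambda_u(x')\big)+\big(\lambda_u(y)-\lambda_u(y')\big)-2\big(\lambda_u(z)-\lambda_u(z')\big).
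\]
The two terms in each bracket lie in the same arc, so each bracket is within $D/16$ of a multiple of $2D$. Thus $\dist(u,u')$ is within $D/4$ of a multiple of $2D$. This contradicts $D/4<\dist(u,u')\le D$. \qed

\section{$\Omega(k)$ Adaptivity Gap for Partition Matroids}\label{sec:lower}

We prove the lower bound against policies with limited adaptivity as well.

\begin{defn}[$r$-round policy]
An $r$-round policy probes batches $P_1,\dots,P_r$ of elements, where $P_i$ may depend on the outcomes of the earlier batches. The union of the batches must satisfy the outer constraint. The policy makes its selection after the last round.
\end{defn}

Non-adaptive policies are the case $r=1$.

\begin{theorem}\label{thm:lower}
For every integer $T\ge1$ there is an instance with an additive objective, i.i.d.\ Bernoulli values, a downward-closed outer constraint, and an inner constraint that is an intersection of at most $2^{89}T$ partition matroids, such that:
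\begin{itemize}
\item some adaptive policy has expected value at least $(1-1/e)T$; and
\item for every $r\ge1$, every $r$-round policy has expected value at most $r+1$.
\end{itemize}
In particular, the worst-case adaptivity gap for $k$ matroids is $\Omega(k)$.
\end{theorem}

\subsection{Construction}

Set $m:=434T$ and $K:=12\cdot2^{38}$. Take $R$, the footprints and the tests from Lemma~\ref{lem:tests} for this $m$. We use only the labels $1,\dots,T$.

\paragraph{Elements and outer constraint.} The elements are the nonempty strings over $[T]$ of length at most $T$. The \emph{depth} of an element is its length, and its \emph{parent} is the string obtained by deleting its last symbol. Independently, each element is active (value $1$) with probability $1/T$, and has value $0$ otherwise. For $z\in[T]^T$, let
\[
\Cat(z):=\{z_1\cdots z_{t-1}\,p\ :\ t\in[T],\ p\in[T]\}.
\]
A set may be probed if it is contained in some $\Cat(z)$.

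\paragraph{Resources and colors.} For each depth $t\in[T]$, create a \emph{pool} $R^t$, which is a copy of $R$, and one more resource $\rho_t$. We color the resources, and each color will give one matroid. The copy of $v\in R$ in pool $t$ gets color $(v,\chi_t(v))$, for a map $\chi_t:R\to[K]$ given by the next claim. All the $\rho_t$ get one additional color. Colors within a pool are distinct, and the total number of colors is at most $K|R|+1\le2^{89}T$.

\begin{claim}\label{claim:colors}
The maps $\chi_t$ can be chosen so that any two pools have fewer than $217T$ colors in common.
\end{claim}

\paragraph{Assigning tests.} An element will carry one test for each of its ancestors. The choice of these tests depends only on the element's parent $h$.

\begin{claim}\label{claim:assign}
For every string $h$ over $[T]$ with $|h|<T$ and every $1\le s\le|h|$, one can choose a test $Q_s(h)$ of label $h_s$ in pool $R^s$ so that:
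\begin{enumerate}
\item[(i)] $Q_s(h)\neq Q_s(h')$ for every proper prefix $h'$ of $h$ with $|h'|\ge s$; and
\item[(ii)] no color appears in two of the sets $Q_1(h),\dots,Q_{|h|}(h),R^{|h|+1}$.
\end{enumerate}
\end{claim}

We prove both claims at the end of the section.

\paragraph{Inner constraint.} Let $F_p^t$ be the copy of $F_p$ in pool $t$. The element $hp$, with parent $h$, last symbol $p$ and depth $t=|h|+1$, gets the bundle
\[
B(hp):=\{\rho_t\}\ \cup\ F_p^t\ \cup\ \bigcup_{s<t}Q_s(h).
\]
A set of elements may be selected if their bundles are pairwise disjoint.

By (ii), a bundle has at most one resource of each color. For each color, partition the elements according to which resource of that color they use, putting each element that uses none in a part of its own. Give every part capacity one. A set is independent in all of these partition matroids exactly when its bundles are pairwise disjoint. So the inner constraint is an intersection of at most $2^{89}T$ partition matroids.

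\subsection{Proof of Theorem~\ref{thm:lower}}

The analysis uses only three properties of the bundles.

\begin{claim}\label{claim:structure}
Let $e$ and $e'$ be distinct elements.
\begin{enumerate}
\item[(a)] If $e$ is a prefix of $e'$, their bundles are disjoint.
\item[(b)] If $e$ and $e'$ have the same depth, their bundles meet.
\item[(c)] If $e=hp$, and $e'$ is deeper than $e$ and begins with $hp'$ for some $p'\ne p$, their bundles meet.
\end{enumerate}
\end{claim}

\begin{proof}
Write $e=hp$, let $t$ be its depth, and let $h'$ be the parent of $e'$.

For (a), note that $hp$ is a prefix of $h'$. In a pool $s<t$, the two bundles use $Q_s(h)$ and $Q_s(h')$. These tests have the same label and are distinct by (i), so they are disjoint. In pool $t$, the bundles use $F_p^t$ and a test of label $p$, which are disjoint by Lemma~\ref{lem:tests}. The only other resource of $e$ is $\rho_t$, which $e'$ does not use.

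For (b), both bundles contain $\rho_t$. For (c), the bundle of $e'$ contains a test of label $p'$ in pool $t$, and this test meets $F_p^t$ by Lemma~\ref{lem:tests}.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Some adaptive policy has expected value at least $(1-1/e)T$.
\end{lemma}

\begin{proof}
Start at the empty string. Probe the children of the current string one at a time. As soon as an active child appears, select it and move to it. If none is active, move to an arbitrary child. Stop after $T$ moves. The probes lie in $\Cat(z)$, where $z$ is the final string. The selected elements are prefixes of $z$, so they are feasible by Claim~\ref{claim:structure}(a). Each move earns $1$ with probability $1-(1-1/T)^T\ge1-1/e$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Every $r$-round policy has expected value at most $r+1$.
\end{lemma}

\begin{proof}
We may assume that the policy is deterministic. For $0\le i\le r$, let $c_i$ be the parent of a deepest element of $P_1\cup\dots\cup P_i$, or the empty string if this union is empty. In any run, all probes lie in some $\Cat(z)$. Hence $c_i$ is well defined and is a prefix of $z$, and $c_{i-1}$ is a prefix of $c_i$.

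Consider a nonempty feasible set $I$ of probed elements. By Claim~\ref{claim:structure}(b), its elements have distinct depths. Let $e'$ be the deepest one, and let $e=z_1\cdots z_{t-1}p$ be any other. Since $e'$ begins with $z_1\cdots z_t$, Claim~\ref{claim:structure}(c) forces $p=z_t$. Also $t\le|c_r|$, so $e$ is a prefix of $c_r$. The value of the policy is therefore at most one plus the number of active nonempty prefixes of $c_r$.

Call a prefix of $c_i$ \emph{new in round $i$} if it is longer than $c_{i-1}$. Condition on the outcomes of the rounds before $i$. They determine $P_i$, and so they determine the new prefixes. Elements probed before round $i$ have depth at most $|c_{i-1}|+1$. Thus at most one new prefix has already been probed, and none has if $i=1$. Each of the others is active with conditional probability $1/T$. Summing over the rounds, the expected number of active prefixes of $c_r$ is at most
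\[
(r-1)+\frac1T\sum_{i=1}^r\E\big[|c_i|-|c_{i-1}|\big]=(r-1)+\frac{\E[|c_r|]}{T}\le r.\qedhere
\]
\end{proof}

It remains to prove the two claims used in the construction.

\begin{proof}[Proof of Claim~\ref{claim:colors}]
Choose all values $\chi_t(v)$ independently and uniformly from $[K]$. Two pools $s\ne t$ share one color for each $v$ with $\chi_s(v)=\chi_t(v)$. Put $d:=217T=m/2$, and note that $|R|/K\le m/12=d/6$. The probability that the pools share at least $d$ colors is at most
\[
\binom{|R|}{d}K^{-d}\le\Big(\frac{e|R|}{Kd}\Big)^{d}\le\Big(\frac e6\Big)^{d}\le2^{-217T}.
\]
A union bound over fewer than $T^2$ pairs of pools proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:assign}]
Process the strings $h$ by increasing length. For each, choose $Q_1(h),\dots,Q_{|h|}(h)$ in order. There are $m=434T$ candidates for $Q_s(h)$, and condition (i) excludes fewer than $T$ of them.

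Condition (ii) forbids the colors of $R^{|h|+1}$, fewer than $217T$ of which occur in pool $s$. It also forbids the fewer than $216T$ colors of $Q_1(h),\dots,Q_{s-1}(h)$. A color occurs at most once in pool $s$, and the candidates are pairwise disjoint, so each forbidden color excludes at most one candidate. In total fewer than $T+217T+216T=m$ candidates are excluded, and a valid choice remains.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the two guarantees in Theorem~\ref{thm:lower}. For $k\ge2^{89}$, take $T=\lfloor k/2^{89}\rfloor$ and add free matroids until there are exactly $k$. The adaptivity gap is then at least $(1-1/e)T/2=\Omega(k)$. For smaller $k$, the gap is at least $1$. Together with Theorem~\ref{thm:upper}, this shows that the worst-case adaptivity gap for $k$ matroids is $\Theta(k)$.

\end{document}
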